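\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lf}{\operatorname{in}}

\begin{document}
\title[Equations of taut submanifolds]{Taut submanifolds have equations of degree at most $2^g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Taut submanifold, Dupin hypersurface, degree, Hilbert function, normal holonomy}
\subjclass[2020]{Primary 53C40; Secondary 14P05}

\begin{abstract}
Let $M$ be a taut, or merely Dupin, submanifold of the sphere with at most $g$ distinct principal curvatures. We prove that, in every dimension and codimension, the Zariski closure of $M$ is a component of the zero set of polynomials of degree at most $2^g$. For a hypersurface, one polynomial of degree at most $2^{g-1}$ suffices, and if the normal bundle is flat, the closure has degree at most $2^g$. The last two bounds are optimal for every choice of multiplicities. We also bound the degree of the closure explicitly for arbitrary normal holonomy.
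\end{abstract}

\maketitle

\section{Introduction}

A compact connected submanifold $M$ of the sphere $S^n\subset\R^{n+1}$ is called \emph{taut} when each height function
\[
\ell_p:M\to\R,\qquad \ell_p(x)=p\cdot x,
\]
that is a Morse function has as few critical points as the ${\mathbb Z}_2$-homology of $M$ allows. The notion is conformally invariant, and stereographic projection carries it to Euclidean space. A taut submanifold is \emph{Dupin}: its principal curvatures are constant in their own principal directions (Definition~\ref{dupin}). The Dupin condition is local, and makes sense without compactness.

Kuiper~\cite{Ku} asked whether taut submanifolds are real algebraic. Cecil, Chi and Jensen~\cite{CCJ}, developing an idea of Pinkall, proved this in dimensions up to four, and also for Dupin hypersurfaces with constant multiplicities. Chi~\cite{Ch} gave the affirmative answer in all dimensions, with no estimate for the degree. Recently Wiesendorf~\cite{Wi} showed that all smooth Dupin submanifolds are analytic and locally algebraic, and that a connected Dupin hypersurface of $\R^{m+1}$ satisfies an equation of degree at most some number $D(m)$. That number comes from quantifier elimination and is not computed. Exact degrees are known for special families. For instance, an isoparametric hypersurface with $g$ principal curvatures is a level set of a polynomial of degree $g$~\cite{Mu}, and the degrees of Stiefel manifolds and Grassmannians are found in~\cite{BG,LY}.

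In this paper we make algebraicity quantitative. The degree of the equations turns out to be controlled by the number of principal curvatures alone.

Throughout, $M\subset S^n$ is a connected $C^\infty$ submanifold, possibly immersed, of dimension $m$ and codimension $k=n-m$, with $m,k\geq1$. Let $g\leq m$ be the largest number of distinct eigenvalues of a shape operator of $M$. Fix a unit normal $\xi_0$ at which this number is attained, and let $m_1,\dots,m_g$ be the multiplicities there. Let $f$ be the largest dimension of an orbit of the restricted normal holonomy group. Thus $0\leq f\leq k-1$, and $f=0$ exactly when the normal bundle is flat. Finally, let $X\subset\C P^{n+1}$ be the Zariski closure of $M$.

\begin{theorem}\label{main}
Let $M$ be Dupin, for instance taut. Then $X$ is irreducible of dimension $m$, and the following hold.

{\rm (a)} There are $k$ polynomials of degree at most $2^g$ which vanish on $M$ and whose differentials on $S^n$ are independent along a dense open subset of $M$. Hence $X$ is an irreducible component of their common zero set in the complexified sphere.

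{\rm (b)} If $k=1$, then $M$ lies in the zero set of a polynomial of degree at most $2^{g-1}$ that is not identically zero on $S^n$.

{\rm (c)} If the normal bundle is flat, then $\deg X\leq2^g$. If it is not, then
\[
\deg X\leq e\sqrt f\,(g+1)^f\,2^g .
\]

{\rm (d)} In all cases, $\deg X\leq 2^g\,\dfrac{m!}{m_1!\cdots m_g!}\leq 2^m\,m!$.
\end{theorem}

Part (b) and the first bound in (c) are attained by taut submanifolds for every choice of $m_1,\dots,m_g$, the latter in every codimension. The bound in (a) cannot be lowered below $2^{g-1}$ (Example~\ref{tubes}). In particular we find the best value of Wiesendorf's constant.

\begin{corollary}\label{euclid}
A connected Dupin hypersurface of $\R^{m+1}$ with at most $g$ distinct principal curvatures lies in the zero set of an irreducible polynomial of degree at most $2^g$. This is optimal, even among taut hypersurfaces. The least possible value of $D(m)$ is $2^m$.
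\end{corollary}

When the normal bundle is not flat, $\deg X$ cannot be bounded in terms of $g$ alone (Example~\ref{segre}). We expect that $\deg X\leq2^m$ always holds, but we do not prove this; see Remark~\ref{open}.

The proof is a count of polynomials. We restrict a polynomial to the normal great circles of $M$ and take its lowest order term along one such circle. At each focal point of the circle a curvature surface collapses to a point, and this forces the lowest order term to vanish there to a prescribed order. A binary form has only so many zeros, so the $g$ focal points compete for the same degree. The outcome is that the Hilbert function is no larger than that of a complete intersection of $g$ quadrics.

The use of the spheres that sweep out $M$ goes back to Pinkall and to~\cite{CCJ}. Bounding a degree through orders of vanishing along rational curves is a familiar device in algebraic geometry, see for example~\cite{HK}, and part (d) is in that spirit. Counting by leading terms is the idea underlying Okounkov bodies~\cite{Ok,LM}. The exponential bounds come from the interaction of the focal points in Proposition~\ref{upper}.

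\section{Preliminaries}

\subsection{Curvature surfaces}

Let $UN$ be the unit normal bundle of $M$ in $S^n$. We regard the base point $x$ and the normal $\xi$ as maps $UN\to\R^{n+1}$, so that
\[
d\xi=-A_\xi\,dx+\nabla^\perp\xi,
\]
where $A_\xi$ is the shape operator. A tangent vector of $UN$ is \emph{horizontal} if $\nabla^\perp\xi$ vanishes on it. Let ${\mathcal G}\subset UN$ be the dense open set on which the number of distinct eigenvalues of $A_\xi$ is locally constant. It contains $\xi_0$. Near each point of ${\mathcal G}$ the distinct eigenvalues $\kappa_j$ are smooth functions, and the horizontal lifts of their eigenspaces form smooth distributions $T_j$.

\begin{definition}\label{dupin}
$M$ is \emph{Dupin} if, on ${\mathcal G}$, each $d\kappa_j$ vanishes on $T_j$.
\end{definition}

This condition, the number $g$ and the multiplicities are conformally invariant; see~\cite{Ce,Pi1}.

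Ozawa~\cite{Oz} proved that every height function on a taut submanifold is a Morse--Bott function. It follows, as is well known, that taut submanifolds are Dupin. Indeed, given $\xi\in{\mathcal G}$ at $x$, put $\kappa=\kappa_j(\xi)$ and $p=\kappa x+\xi$. Then $x$ is a critical point of $\ell_p$ with Hessian $A_\xi-\kappa$, so the critical manifold $Z$ through $x$ is tangent to the eigenspace of $\kappa$. Along $Z$, the field $y\mapsto p-\kappa y$ is a parallel unit normal field whose shape operator has the constant eigenvalue $\kappa$.

The only regularity result we need is the following. It is part of~\cite[Theorem A]{Wi}; the case of constant multiplicities is in~\cite{CCJ}, and for taut submanifolds compare~\cite{Ch}.

\begin{theorem}[Wiesendorf]\label{analytic}
A $C^\infty$ Dupin submanifold is real analytic.
\end{theorem}

From now on $M$ is Dupin, and all maps are analytic. The next lemma is classical~\cite{Ce,Pi1}. We include its short proof.

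\begin{lemma}\label{leaves}
Near $\xi_0$, each $T_j$, $1\leq j\leq g$, is integrable. Along a leaf, $\kappa_j$ and $\kappa_jx+\xi$ are constant, and $x$ maps the leaf locally diffeomorphically to a round $m_j$-sphere that depends analytically on the leaf.
\end{lemma}

\begin{proof}
Give $\R^{n+2}$ the Lorentz product $\langle(p,s),(q,t)\rangle=p\cdot q-st$, and put $z=(x,1)$ and $K=(\kappa_jx+\xi,\kappa_j)$. Then $\langle K,K\rangle=1$ and
\[
dK=d\kappa_j\;z+\bigl((\kappa_j-A_\xi)dx+\nabla^\perp\xi,\,0\bigr).
\]
By the Dupin condition, $\ker dK=T_j$. Hence $K$ has constant rank, its fibers are the leaves of $T_j$, and its image is locally a submanifold of dimension $n-1-m_j$. The vector $z$ is orthogonal to $K$ and to the image of $dK$. These span a space of dimension $n-m_j$ which depends only on the leaf, and does so analytically. So along a leaf, $z$ stays in a linear subspace of dimension $m_j+2$, and $x$ stays in the intersection of $S^n$ with an affine subspace of dimension $m_j+1$. Finally, $dx$ is injective on $T_j$.
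\end{proof}

\subsection{Hilbert functions and leading forms}

Let $Z\subset\R^N$ be a connected analytic submanifold, and let $h_Z(d)$ be the dimension of the space of restrictions to $Z$ of polynomials of degree at most $d$. A polynomial vanishing on an open piece of $Z$ vanishes on all of $Z$. Therefore the Zariski closure $\overline Z\subset\C P^N$ is irreducible, and $h_Z$ is its Hilbert function. If $r=\dim\overline Z$, then by~\cite[I.7]{Ha}
\begin{equation}\label{hilbert}
h_Z(d)\sim\deg\overline Z\cdot\frac{d^r}{r!},\qquad
H_Z(u):=\sum_{d\geq0}h_Z(d)u^d=\frac{q(u)}{(1-u)^{r+1}},
\end{equation}
where $q$ is a polynomial with $q(1)=\deg\overline Z$. For a round sphere,
\begin{equation}\label{sphere}
H_{S^r}(u)=\frac{1+u}{(1-u)^{r+1}} .
\end{equation}

The \emph{leading form} $\lf(F)$ of a nonzero analytic germ $F$, scalar or vector valued, is its Taylor term of lowest order. It is a homogeneous polynomial on the tangent space. For a finite-dimensional space $E$ of germs, let $\lf(E)$ be the span of the leading forms of its nonzero elements. Filtering $E$ by the order of vanishing shows that $E$ has a basis whose leading forms are a basis of $\lf(E)$. In particular,
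\begin{equation}\label{dimin}
\dim\lf(E)=\dim E .
\end{equation}

\begin{lemma}\label{param}
Let $E$ be a finite-dimensional space of analytic functions of $y$ near $0$. Let $F(y,w)\neq0$ be analytic near $(0,0)$, with $F(\cdot,w)\in E$ for all small $w$. Then $\lf(F)\in\lf(E)\otimes\R[w]$.
\end{lemma}

\begin{proof}
Choose a basis $F_i$ of $E$ with independent leading forms, and write $F=\sum c_i(w)F_i(y)$. The $c_i$ are analytic. The nonzero products $\lf(c_i)\lf(F_i)$ are independent, so $\lf(F)$ is the sum of those of least total degree.
\end{proof}

\subsection{The holonomy subbundle}

Let $x_0$ be the base point of $\xi_0$. The restricted normal holonomy group at $x_0$ is connected and, by Olmos~\cite{Ol}, compact. The orbit $O$ of $\xi_0$ is therefore a connected analytic submanifold of the normal space which is a real algebraic set, and $\dim\overline O=\dim O$. The bound in Theorem~\ref{main}(c) increases with $f$, so we may and do take $f=\dim O$ from now on.

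Transport $O$ in parallel along the rays of a coordinate ball about $x_0$. We obtain an analytic subbundle
\[
\Lambda\subset UN
\]
of dimension $m+f$, as in the holonomy tubes of~\cite{HOT}. Parallel transport along any curve in the ball preserves $\Lambda$, so horizontal vectors are tangent to $\Lambda$. Thus, near $\xi_0$, the foliations of Lemma~\ref{leaves} restrict to $\Lambda$, and
\begin{equation}\label{split}
T\Lambda=T_0\oplus T_1\oplus\cdots\oplus T_g,
\end{equation}
where $T_0$ is tangent to the fibers. When the normal bundle is flat, $O$ is a point and $\Lambda$ is a local parallel normal field.

\section{Local analysis along a normal circle}

\begin{definition}
For integers $a,b\geq0$, let $W_{a,b}$ be the span of the functions
\[
P(x,\xi)\;G(\alpha x+\beta\xi,\ \alpha,\ \beta)
\]
on $\Lambda\times\R^2$. Here $(\alpha,\beta)\in\R^2$, $P$ is a polynomial of degree at most $a$ on $\R^{2n+2}$, and $G$ is a form of degree $b$ on $\R^{n+3}$.
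\end{definition}

We view an element of $W_{a,b}$ as a germ at $\xi_0\in\Lambda$ with values in the space $\R[\alpha,\beta]_b$ of binary forms of degree $b$. We shall estimate $\dim W_{a,b}$ from both sides. For a flat normal bundle only the case $a=0$ is needed.

\begin{proposition}\label{lower}
$\dim W_{a,b}\geq h_O(a)\sum_{i=0}^b h_M(i)$.
\end{proposition}

\begin{proof}
Choose $h_O(a)$ polynomials $P_p(\xi)$ of degree at most $a$ that are independent on $O$. They remain independent on the nearby fibers of $\Lambda$. For each $i\leq b$, choose $h_M(i)$ forms $G_{i,q}$ of degree $i$ on $\R^{n+2}$ such that the functions $G_{i,q}(x,1)$ are independent on $M$. We claim that the elements
\[
P_p(\xi)\,\beta^{b-i}\,G_{i,q}(\alpha x+\beta\xi,\alpha)
\]
of $W_{a,b}$ are independent. Suppose there is a nontrivial relation, and let $i$ be the largest index that occurs in it. The coefficient of $\alpha^i\beta^{b-i}$ gives a nontrivial relation
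\[
\sum_{p,q}c_{pq}P_p(\xi)G_{i,q}(x,1)=0
\]
on $\Lambda$. Restricting to the fibers, we get $\sum_qc_{pq}G_{i,q}(x,1)=0$ for every $p$ and all $x$ near $x_0$. By analyticity all $c_{pq}$ vanish, a contradiction.
\end{proof}

For the upper bound we introduce the linear forms
\[
\sigma_0=\beta,\qquad \sigma_j=\alpha-\kappa_j\beta\quad(1\leq j\leq g).
\]
On the normal circle $\{\alpha x+\beta\xi:\alpha^2+\beta^2=1\}$, the form $\sigma_0$ vanishes at $\pm x$ and the other $\sigma_j$ vanish at the focal points. No two of these $g+1$ forms are proportional. Put $\tau_0=\alpha$, and $\tau_j=\beta$ for $j\geq1$. For each $j$, an element $F\in W_{a,b}$ has a unique expansion
\begin{equation}\label{expand}
F=\sum_{r=0}^bF_{j,r}\,\sigma_j^r\,\tau_j^{b-r},
\end{equation}
in which the $F_{j,r}$ are analytic functions on $\Lambda$ near $\xi_0$.

\begin{lemma}\label{collapse}
For $j\geq1$, the restriction of $F_{j,r}$ to a leaf of $T_j$ is a polynomial of degree at most $a+r$ in $x$. The restriction of $F_{0,r}$ to a fiber of $\Lambda$ is a polynomial of degree at most $a+r$ in $\xi$.
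\end{lemma}

\begin{proof}
On a leaf of $T_j$, $j\geq1$, the number $\kappa_j$ and the vector $p=\kappa_jx+\xi$ are constant. We have
\[
\xi=p-\kappa_jx,\qquad \alpha x+\beta\xi=\sigma_jx+\beta p,\qquad \alpha=\sigma_j+\kappa_j\beta .
\]
So $P$ has degree at most $a$ in $x$, while $x$ enters $G$ only through the product $\sigma_jx$. On a fiber, $x$ is constant and $\xi$ enters $G$ only through $\sigma_0\xi$.
\end{proof}

We now pass to leading forms. In what follows, $T_j$ and $\sigma_j$ are evaluated at $\xi_0$ whenever they refer to a leading form. By~\eqref{split}, the polynomial ring of the tangent space of $\Lambda$ at $\xi_0$ is $\R[T_0]\otimes\cdots\otimes\R[T_g]$.

Put $Z_0=O$ with base point $\xi_0$, and for $j\geq1$ let $Z_j$ be the unit sphere $S^{m_j}$ with some base point. For each $j$ there is a chart $(y,w)$ of $\Lambda$ centered at $\xi_0$, with $y\in Z_j$ near the base point, that has the following properties.
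\begin{itemize}
\item[(i)] The leaves of $T_j$ are the sets where $w$ is constant.
\item[(ii)] For fixed $w$, the map $x$ (if $j\geq1$) or $\xi$ (if $j=0$) is an affine function of $y\in Z_j$.
\item[(iii)] At $\xi_0$, the submanifold on which $y$ is the base point has tangent space $\bigoplus_{i\neq j}T_i$.
\end{itemize}
For $j=0$ the radial parallel transport defining $\Lambda$ gives such a chart. For $j\geq1$, take a transversal to $T_j$ with the tangent space required in (iii), parametrized by $w$. By Lemma~\ref{leaves} we can choose, analytically in $w$, a similarity from $Z_j$ onto the sphere of the leaf through $w$ that takes the base point to $x(w)$. This gives the chart.

The chart identifies $T_j$ with the tangent space of $Z_j$ at its base point. Let $I_{j,d}\subset\R[T_j]$ be the span of the leading forms there of the polynomials of degree at most $d$ restricted to $Z_j$. These spaces increase with $d$, and $\dim I_{j,d}=h_{Z_j}(d)$ by~\eqref{dimin}.

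\begin{lemma}\label{lead}
Let $0\neq F\in W_{a,b}$ and $0\leq j\leq g$. The coefficient of $\sigma_j^r\tau_j^{b-r}$ in $\lf(F)$ lies in
\[
I_{j,a+r}\otimes\bigotimes_{i\neq j}\R[T_i].
\]
\end{lemma}

\begin{proof}
Let $N$ be the order of $F$ at $\xi_0$. The products $\sigma_j^r\tau_j^{b-r}$ form an analytic moving basis of $\R[\alpha,\beta]_b$. Hence every $F_{j,r}$ in~\eqref{expand} has order at least $N$, and its Taylor term of degree $N$ is the coefficient in question. That coefficient is therefore zero or $\lf(F_{j,r})$. By Lemma~\ref{collapse}, (i) and (ii), the function $F_{j,r}(\cdot,w)$ is a polynomial of degree at most $a+r$ on $Z_j$ for each $w$. By (i) and (iii), the linear parts of $y$ and $w$ are coordinates on $T_j$ and on $\bigoplus_{i\neq j}T_i$, respectively. Now apply Lemma~\ref{param}.
\end{proof}

\begin{proposition}\label{upper}
Put $d=b+(g+1)a$. Then $\dim W_{a,b}$ is at most the coefficient of $u^d$ in
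\begin{equation}\label{series}
\frac{(1+u)^g}{(1-u)^{m+1}}\,H_O(u).
\end{equation}
\end{proposition}

\begin{proof}
Choose a basis $B_j$ of $\bigcup_lI_{j,l}$ that contains a basis of each $I_{j,l}$. The \emph{weight} $|v|$ of $v\in B_j$ is the least $l$ with $v\in I_{j,l}$. Then
\begin{equation}\label{weights}
\sum_{v\in B_j}u^{|v|}=(1-u)H_{Z_j}(u).
\end{equation}
Let $0\neq F\in W_{a,b}$. By Lemma~\ref{lead} we can write
\[
\lf(F)=\sum_{v\in B_0\times\cdots\times B_g}v_0\otimes\cdots\otimes v_g\;\varphi_v(\alpha,\beta)
\]
with binary forms $\varphi_v$ of degree $b$. The same lemma says that the coefficient of $\sigma_j^r\tau_j^{b-r}$ in $\varphi_v$ is zero whenever $|v_j|>a+r$. In other words, $\varphi_v$ is divisible by $\sigma_j^{(|v_j|-a)_+}$, where $s_+=\max(s,0)$. As the $\sigma_j$ are pairwise coprime, $\varphi_v$ is divisible by the product of these $g+1$ powers. Thus $\varphi_v$ lies in a space, independent of $F$, of dimension
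\[
\Bigl(b+1-\sum_{j=0}^g(|v_j|-a)_+\Bigr)_+\leq\Bigl(d+1-\sum_{j=0}^g|v_j|\Bigr)_+ .
\]
The right side is the coefficient of $u^d$ in $u^{\sum|v_j|}/(1-u)^2$. Summing over $v$ and using~\eqref{dimin} and~\eqref{weights}, we see that $\dim W_{a,b}$ is at most the coefficient of $u^d$ in
\[
\frac1{(1-u)^2}\prod_{j=0}^g(1-u)H_{Z_j}(u).
\]
By~\eqref{sphere} and $m_1+\cdots+m_g=m$, this series is~\eqref{series}.
\end{proof}

\section{The proof}

We prove the parts of Theorem~\ref{main} in the order (d), (c), (b), (a). Irreducibility of $X$ follows from Theorem~\ref{analytic}, and clearly $\dim X\geq m$.

\begin{proof}[Proof of {\rm (d)}]
A polynomial of degree at most $a$ in $x$ defines an element of $W_{a,0}$ that is constant on the fibers of $\Lambda$. If it is nonzero on $M$, its leading form does not involve $T_0$, and so lies in $I_{1,a}\otimes\cdots\otimes I_{g,a}$ by Lemma~\ref{lead}. Therefore
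\[
h_M(a)\leq\prod_{j=1}^gh_{S^{m_j}}(a)\sim\frac{2^g\,a^m}{m_1!\cdots m_g!}.
\]
By~\eqref{hilbert}, this gives $\dim X=m$ and the bound on $\deg X$.
\end{proof}

\begin{proof}[Proof of {\rm (c)}]
Put $N=m+1+f$ and $\gamma=\deg\overline O$. By~\eqref{hilbert}, the coefficient of $u^d$ in~\eqref{series} is asymptotic to $2^g\gamma\,d^N/N!$. In Propositions~\ref{lower} and~\ref{upper} take
\[
a=ft,\qquad b=(g+1)(m+1)t,\qquad\text{so that}\quad d=(g+1)Nt,
\]
and let the integer $t$ tend to infinity. Comparing the coefficients of $t^N$, with $0^0=1$, we obtain
\[
\gamma\,\frac{f^f}{f!}\cdot\deg X\,\frac{\bigl((g+1)(m+1)\bigr)^{m+1}}{(m+1)!}
\leq 2^g\gamma\,\frac{\bigl((g+1)N\bigr)^N}{N!}.
\]
With $\rho(l)=l!\,e^l/l^l$, this reads
\[
\deg X\leq2^g(g+1)^f\,\frac{\rho(f)\,\rho(m+1)}{\rho(N)} .
\]
The sequence $\rho$ is increasing, $\rho(0)=1$, and $\rho(f)\leq e\sqrt f$ for $f\geq1$. Both assertions follow.
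\end{proof}

\begin{proof}[Proof of {\rm (b)}]
If $n=2$, then $M$ lies on a circle by Lemma~\ref{leaves}, and there is nothing to prove. Let $n\geq3$. The complexified sphere is a nonsingular quadric of dimension at least three. By Klein's theorem~\cite[Exercise II.6.5]{Ha}, its irreducible divisor $X$ is cut out by a single form, whose degree is $\frac12\deg X$. The normal bundle of a hypersurface is flat, so this degree is at most $2^{g-1}$ by (c). The real and imaginary parts of the form vanish on $M$, and one of them is not identically zero on $S^n$.
\end{proof}

\begin{proof}[Proof of {\rm (a)}]
Let $M'$ be a small coordinate ball in $M$. We describe points near $M'$ as $\sqrt{1-|\eta|^2}\,x+\eta$, with $x\in M'$ and $\eta$ normal at $x$. A polynomial $F$ that is nonzero on $S^n$ then has an expansion
\[
F=F_\mu(x;\eta)+O(|\eta|^{\mu+1}),
\]
where $F_\mu$ is homogeneous of degree $\mu$ in $\eta$ and not identically zero. We claim that there is such an $F$ of degree at most $2^g$, with $\mu\geq1$, for which the following holds:
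\begin{equation}\label{essential}
\begin{gathered}
\text{if $F_\mu(x;\cdot)\neq0$, then $F_\mu(x;\cdot)$ is invariant under}\\
\text{no nonzero translation of the normal space.}
\end{gathered}
\end{equation}
For $k=1$ the polynomial in (b) will do.

Let $k\geq2$. For small $\epsilon>0$, the tube
\[
x_\epsilon=\cos\epsilon\;x+\sin\epsilon\;\xi
\]
over $M'$ is a connected immersed hypersurface with unit normal $-\sin\epsilon\;x+\cos\epsilon\;\xi$. Differentiating these two maps shows that its principal curvatures are $-\cot\epsilon$, in the directions of the fibers, and
\[
\frac{\sin\epsilon+\kappa_j\cos\epsilon}{\cos\epsilon-\kappa_j\sin\epsilon},
\]
in the horizontal principal directions. So the tube is Dupin with at most $g+1$ distinct principal curvatures. By (b), it is annihilated by a nonzero polynomial function $F^\epsilon$ on $S^n$ of degree at most $2^g$. Normalize these functions in the finite-dimensional space they lie in, and let $F\neq0$ be the limit of a subsequence as $\epsilon\to0$.

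Fix $x\in M'$, and let $\Sigma$ be the great $k$-sphere normal to $M$ at $x$. Write its points as $sx+\eta$, with $s^2+|\eta|^2=1$. The restriction of $F^\epsilon$ to $\Sigma$ vanishes on the sphere $s=\cos\epsilon$. It is therefore $s-\cos\epsilon$ times a polynomial of degree less than $2^g$. The spaces of such multiples have constant dimension and vary continuously, up to $\epsilon=0$. Hence $F|_\Sigma$ is a multiple of
\[
1-s=\frac{|\eta|^2}{1+s}.
\]
It follows that $\mu\geq2$ and that $|\eta|^2$ divides $F_\mu(x;\eta)$. If a nonzero polynomial is constant in some direction, so is each of its factors. Since $|\eta|^2$ is constant in no direction, \eqref{essential} holds, and the claim is proved.

Choose $x_1\in M'$ with $F_\mu(x_1;\cdot)\neq0$. Let $R_1,\dots,R_{\mu-1}$ be infinitesimal rotations of $S^n$. They do not raise the degree of a polynomial, so
\[
R_1\cdots R_{\mu-1}F
\]
has degree at most $2^g$. It vanishes on $M'$, because $F$ vanishes to order $\mu$ there, and hence it vanishes on $M$. The leading form of $F$ at $x_1$ is $F_\mu(x_1;\eta)$. So the differential of $R_1\cdots R_{\mu-1}F$ at $x_1$ is the derivative of this form in the directions $R_1(x_1),\dots,R_{\mu-1}(x_1)$, and these directions are arbitrary. By~\eqref{essential}, the derivatives of order $\mu-1$ of $F_\mu(x_1;\cdot)$ have no common zero except $0$. They are linear forms, so they span the dual of the normal space.

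We thus obtain $k$ polynomials of degree at most $2^g$ that vanish on $M$ and have independent differentials at $x_1$. By analyticity the differentials are independent on a dense open subset of $M$. Near $x_1$, the common zero set of these polynomials in the complexified sphere is smooth of dimension $m$, so $X$ is one of its components.
\end{proof}

It remains to see that the bounds are attained. The construction by repeated tubes is Pinkall's~\cite{Pi1,Pi2}.

\begin{example}\label{tubes}
Fix positive integers $m_1,\dots,m_g$ with sum $m$. Let $M_1\subset\R^{m_1+1}$ be the sphere of radius $r_1$ about the origin. Given the hypersurface $M_{j-1}\subset\R^l$, let $M_j$ be the tube of small radius $r_j$ about it in $\R^l\times\R^{m_j}$. A thin tube about a taut submanifold of codimension at least two is taut~\cite{Pi2}. Each step adds one principal curvature, of multiplicity $m_j$. So $M_g\subset\R^{m+1}$ is a taut hypersurface with at most $g$ distinct principal curvatures, whose generic multiplicities are $m_1,\dots,m_g$.

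By induction, the first coordinate axis meets $M_g$ orthogonally at the $2^g$ distinct points
\[
\pm r_1\pm\cdots\pm r_g .
\]
Every nearby line also meets $M_g$ in at least $2^g$ points. Hence a nonzero polynomial vanishing on $M_g$ has degree at least $2^g$.

A polynomial of degree $D$ on $S^{m+1}$ pulls back under stereographic projection, after clearing denominators, to one of degree at most $2D$. So the image of $M_g$ in $S^{m+1}$ satisfies no nontrivial equation of degree less than $2^{g-1}$, and its Zariski closure has degree exactly $2^g$.

Including $S^{m+1}$ as a great sphere in $S^n$ changes neither $g$ nor $X$, and the normal bundle stays flat. So the first bound in (c) is attained in every codimension. Moreover, one of the polynomials in (a) must be nonzero on $S^{m+1}$, and so has degree at least $2^{g-1}$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{euclid}]
Apply (b) to the image of the hypersurface in $S^{m+1}$ and pull the equation back. The result is a nonzero polynomial of degree at most $2^g\leq2^m$. By analyticity, one of its irreducible factors vanishes on the hypersurface. Example~\ref{tubes} gives optimality, and the choice $m_1=\cdots=m_g=1$ gives degree $2^m$.
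\end{proof}

\begin{example}\label{segre}
For $l\geq2$, let
\[
M=\{y\otimes z:y\in S^1,\ z\in S^l\}\subset S^{2l+1}.
\]
This is an orbit of the isotropy representation of a real Grassmannian, so it is taut~\cite{BS}. Its unit normals at $y\otimes z$ are the tensors $y'\otimes z'$ with unit vectors $y'\perp y$ and $z'\perp z$. The corresponding shape operator interchanges $y'\otimes z$ and $y\otimes z'$ and kills their orthogonal complement. Thus $g=3$.

Projection from the center of the sphere exhibits $X$ as a double cover of the Segre variety $\C P^1\times\C P^l$, which has degree $l+1$. Hence $\deg X=2(l+1)$. So some dependence on data other than $g$ is unavoidable in (c).
\end{example}

\begin{remark}\label{open}
The Veronese embedding of $\R P^m$ is taut and has degree $2^m$, and its normal bundle is not flat for $m\geq2$. Together with Example~\ref{tubes}, it suggests that $\deg X\leq2^m$ for every taut $m$-manifold. Theorem~\ref{main} proves this when the normal bundle is flat, and also when $e\sqrt f\,(g+1)^f\leq2^{m-g}$. For large normal holonomy it gives only the bound in (d). We also do not know whether $2^g$ can be replaced by $2^{g-1}$ in (a) when $k\geq2$.
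\end{remark}

\end{document}
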